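\documentclass[a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\field}{\mathbb{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tr}{tr}

\title[Biseparable extensions up to Morita equivalence]{Biseparable extensions need not be Frobenius, even up to Morita equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an arbitrary field we construct a biseparable extension $C\subseteq B$ of connected finite dimensional algebras of global dimension two whose failure to be Frobenius cannot be repaired. If $C'$ and $B'$ are Morita equivalent to $C$ and $B$, then no extension $C'\subseteq B'$ is Frobenius, no biseparable one is left or right semi Frobenius, and no biseparable bimodule between $C'$ and $B'$ is Frobenius.
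\end{abstract}

\maketitle

\section{Introduction}

Separability often forces the Frobenius property. This happens for algebras over a field \cite{EN}, and for faithful projective algebras over a commutative ring \cite{EW}. Caenepeel and Kadison asked whether it happens for all biseparable extensions and all biseparable bimodules \cite[Problems 3.5 and 2.8]{CK}, and they singled out finite dimensional algebras as a case of interest. The answer is positive between symmetric algebras \cite[Lemma 5.4]{K}. Also, biseparable extensions of depth two are quasi-Frobenius \cite[Theorem 7.4]{KS}.

G\'omez-Torrecillas, Lobillo, Navarro and S\'anchez-Hern\'andez \cite{GLNS} answered the general question in the negative, by means of an Ore extension $\field_2[x]\subseteq \mathcal M_2(\field_8)[x;\sigma,\delta]$. Their extension is still left and right semi Frobenius, and they asked whether this is always so \cite[Problem 5.5]{GLNS}. Moreover, its defect lies in the embedding and not in the rings. The derivation $\delta$ is inner, so the larger ring is a matrix ring over the skew polynomial ring $\field_8[x;\sigma]$. By the criteria of \cite{GLNS}, the latter is a biseparable Frobenius extension of $\field_2[x]$.

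One may therefore hope that a biseparable extension becomes Frobenius after changing the embedding, or the rings within their Morita classes, or after replacing the extension by a bimodule. We show in Theorem \ref{main} that this fails over every field, for connected finite dimensional algebras of global dimension two. Even the semi Frobenius property cannot be recovered by another biseparable embedding. In the language of \cite{K}, our algebras are separably equivalent but not symmetrically so.

Connectedness is the main difficulty. Without it, one block can supply the splitting while another one violates the Frobenius property. For instance, if $T$ is the algebra of upper triangular $2\times2$ matrices, the separable extension $T\subseteq\mathcal M_2(\field)$ of \cite[\S4]{CK} yields a biseparable extension $T\subseteq T\times \mathcal M_2(\field)$ that is not Frobenius.

Three known ideas enter our construction. The passage from bimodules to endomorphism rings is due to Sugano \cite{Su}. Separability comes from doubling a vertex of a quiver, which gives a subalgebra of semisimple type in the sense of Iovanov and Sistko \cite[Proposition 3.13]{IS}. The splitting uses a non-unitary form of the Temperley--Lieb commuting squares of subfactor theory, see \cite{GHJ,EK}. We combine such a square with rotations so that its weights cancel at one vertex. This cancellation allows the two algebras to differ beyond that vertex.

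Section \ref{sec:prel} contains the definitions and the statement of the theorem. Section \ref{sec:frob} gives a homological obstruction to the Frobenius property, and Section \ref{sec:bisep} gives tools for producing biseparable extensions. Section \ref{sec:ex} completes the construction. It also shows that global dimension one suffices if only a biseparable bimodule is required.

\section{Preliminaries}\label{sec:prel}

Let $P$ be a $C$-$B$-bimodule which is finitely generated projective on each side. Its duals $P^*=\Hom(P_B,B_B)$ and ${}^*P=\Hom({}_CP,{}_CC)$ are $B$-$C$-bimodules. As in \cite{CK}, we call $P$ \emph{Frobenius} if $P^*\cong{}^*P$ as bimodules. We call it \emph{biseparable} if both evaluation maps
\[
P^*\otimes_CP\to B,\qquad P\otimes_B{}^*P\to C
\]
are split epimorphisms of bimodules.

A ring extension $C\subseteq B$ is \emph{Frobenius} if ${}_CB_B$ is a Frobenius bimodule. It is \emph{split} if some $C$-bimodule map $B\to C$ sends $1$ to $1$. It is \emph{separable} if the multiplication $B\otimes_CB\to B$ is a split epimorphism of $B$-bimodules. It is \emph{biseparable} if it is split and separable, and $B$ is finitely generated projective over $C$ on each side.

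Following \cite{GLNS}, the extension is \emph{right semi Frobenius} if $B_C$ is finitely generated projective and $\Hom(B_C,C_C)\cong B$ as right $B$-modules. The left notion is symmetric. Frobenius extensions of the second kind are semi Frobenius. For a left or right quasi-Frobenius extension, one of the two $C$-duals of $B$ is projective over $B$, see \cite[\S1]{CK}.

\begin{theorem}\label{main}
For every field $\field$ there is a biseparable extension $C\subseteq B$ of connected finite dimensional $\field$-algebras of global dimension two with the following properties. Let $C'$ and $B'$ be any rings Morita equivalent to $C$ and $B$, respectively.
\begin{enumerate}
\item No ring extension $C'\subseteq B'$ is Frobenius.
\item No biseparable $C'$-$B'$-bimodule or $B'$-$C'$-bimodule is Frobenius.
\item If $C'\subseteq B'$ is a biseparable extension, then neither $\Hom(B'_{C'},C'_{C'})$ nor $\Hom({}_{C'}B',{}_{C'}C')$ is a projective $B'$-module. Hence the extension is not semi Frobenius or quasi-Frobenius on either side.
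\end{enumerate}
\end{theorem}

The embeddings and bimodules in (1)--(3) need not be $\field$-linear. By \cite[Theorem 5.2]{K}, statement (2) says that $C$ and $B$ are not symmetrically separably equivalent.

We now fix the algebras. Paths are composed from left to right, and a vertex is identified with its idempotent. Let $\Gamma_2$ and $\Gamma_3$ be the algebras of the oriented cycles
\[
q\xrightarrow{\ a\ }z\xrightarrow{\ b\ }q
\qquad\text{and}\qquad
q\xrightarrow{\ a\ }y\xrightarrow{\ \eta\ }z\xrightarrow{\ b\ }q,
\]
each with the single relation $ba=0$. Consider the hexagon with sources $u_i$, sinks $s_l$ and arrows $\alpha_{il}\colon u_i\to s_l$, where $i,l\in\mathbb Z/3$ and $i\neq l$. For each $i$, attach a copy of $\Gamma_{n_i}$ by an arrow $\beta_i\colon u_i\to q_i$, with no further relations. Call the resulting algebra $\Lambda(n_0,n_1,n_2)$, and put
\[
C=\Lambda(3,3,3),\qquad D=\Lambda(2,3,3).
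\]
These algebras are connected, of dimensions $51$ and $46$. We identify $D$ with $cCc$, where $c=1-y_0$; the arrow $a_0$ of $D$ corresponds to the path $a_0\eta_0$. The algebra $B$ will be Morita equivalent to $D$.

\section{Obstructing Frobenius extensions}\label{sec:frob}

The algebras $C$ and $D$ are distinguished by the following condition on a finitely generated module $V$ over an artinian ring $\Lambda$:
\begin{equation}\label{G}
\Hom_\Lambda(V,\Lambda)=0=\Ext^1_\Lambda(V,\Lambda),\qquad \Ext^2_\Lambda(V,V)\neq0.
\end{equation}
This condition is preserved by Morita equivalences.

\begin{lemma}\label{invariant}
Both $C$ and $D$ have global dimension two. The left and the right simple $D$-module at $z_0$ satisfy \eqref{G}. No finitely generated left or right $C$-module satisfies \eqref{G}.
\end{lemma}

\begin{proof}
Let $\Lambda$ be $C$ or $D$. The radical of $v\Lambda$ is the direct sum of the modules $\gamma\Lambda$, where $\gamma$ runs over the arrows leaving $v$. These are projective, except for $b_i\Lambda\cong q_i\Lambda/a_i\Lambda$, which has projective dimension one. So the simple right modules at the $z_i$ have projective dimension two, and the others have projective dimension at most one. The same holds on the left, with the heads of the arrows $a_i$ in place of the $z_i$.

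Omitting the index $0$, the two simple $D$-modules at $z$ have the minimal projective resolutions
\[
0\to zD\xrightarrow{a\cdot}qD\xrightarrow{b\cdot}zD,
\qquad
0\to Dz\xrightarrow{\cdot b}Dq\xrightarrow{\cdot a}Dz.
\]
The functor $\Hom_D(-,D)$ interchanges these complexes, and \eqref{G} follows for both modules.

Now let $0\to P_2\to P_1\to P_0$ be the minimal projective resolution of a finitely generated $C$-module $V$. The summands of $P_2$ are detected by $\Tor_2$ against simple modules. Hence $P_2$ is a sum of modules $Cz_j$ if $V$ is a left module, and of modules $y_iC$ if $V$ is a right module.

Suppose that $V$ is a left module with $\Hom_C(V,C)=0=\Ext_C^1(V,C)$. The dual complex is then a minimal projective resolution of the right module $\Ext_C^2(V,C)$, and its term of degree two is the dual of $P_0$. Thus $P_0$ is a sum of modules $Cy_i$. Since $z_jCy_i=0$ for all $i,j$, we get $\Hom_C(P_2,P_0)=0$. Therefore $\Hom_C(P_2,V)=0$ and $\Ext_C^2(V,V)=0$. For a right module, $P_0$ is a sum of modules $z_jC$, and the same equality $z_jCy_i=0$ concludes the proof.
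\end{proof}

\begin{proposition}\label{obstruction}
Statements (1)--(3) of Theorem \ref{main} hold for all rings $C'$ and $B'$ Morita equivalent to $C$ and $D$, respectively.
\end{proposition}

\begin{proof}
By Lemma \ref{invariant}, there is a simple left $B'$-module $S$ of projective dimension two satisfying \eqref{G}. Let $P$ be a $C'$-$B'$-bimodule, finitely generated projective on each side. Put $V=P\otimes_{B'}S$ and $G=\Hom_{C'}(P,-)$. We claim that the following conditions cannot both hold:
\begin{enumerate}
\item[(a)] ${}^*P=G(C')$ is a projective left $B'$-module;
\item[(b)] $S$ is a quotient of $G(V)$.
\end{enumerate}
Indeed, $P\otimes_{B'}-$ is exact and preserves projectives, so
\[
\Ext^n_{C'}(V,-)\cong\Ext^n_{B'}(S,G(-)).
\]
Condition (a) gives $\Ext^n_{C'}(V,C')=0$ for $n=0,1$. Since $\Ext^2_{B'}(S,-)$ is right exact, condition (b) gives $\Ext^2_{C'}(V,V)\neq0$. Thus $V$ would satisfy \eqref{G}, contrary to Lemma \ref{invariant}.

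Suppose that $P$ is Frobenius and $V\neq0$. Then (a) holds, and $G\cong P^*\otimes_{C'}-$ is also left adjoint to $P\otimes_{B'}-$. Hence $\Hom_{B'}(G(V),S)\cong\Hom_{C'}(V,V)\ne0$, which gives (b). Taking $P=B'$ proves (1).

Suppose next that $P^*\otimes_{C'}P\to B'$ splits. Let $\sum f_r\otimes p_r$ be a $B'$-central element with $\sum f_r(p_r)=1$. The map
\[
G(V)\to S,\qquad g\mapsto\sum_r(f_r\otimes S)(g(p_r)),
\]
is $B'$-linear by centrality. It sends $-\otimes s$ to $s$, so (b) holds. Therefore (a) fails, and in particular $P$ is not Frobenius. This applies to every biseparable $C'$-$B'$-bimodule, and to $P=B'$ for a biseparable extension. We obtain one half of (2) and of (3). The other halves follow by using right modules.
\end{proof}

\section{Assembling biseparable extensions}\label{sec:bisep}

From now on, the bimodules that we construct are finite dimensional and the ground field acts centrally on them. The results of this section apply to arbitrary finite dimensional algebras $C$ and $D$ satisfying the stated hypotheses.

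\begin{definition}
A $C$-$D$-bimodule $X$ is \emph{admissible} if $X_D$, ${}_CX$ and $(X^*)_C$ are projective. It is \emph{split} if some $C$-bimodule map $\End_D(X)\to C$ sends $1$ to $1$.
\end{definition}

\begin{proposition}\label{assemble}
Let $D=cCc$ for an idempotent $c$ such that $Cc$ is admissible. Let $X$ be a split admissible $C$-$D$-bimodule. Then $B=\End_D(Cc\oplus X)$ is Morita equivalent to $D$, and $C\subseteq B$ is biseparable.
\end{proposition}

\begin{proof}
The module $Z=Cc\oplus X$ is projective over $D$ and has the summand $cCc=D$, so it is a progenerator. We have $B\cong Z\otimes_DZ^*$. As a left $C$-module this is a summand of a finite power of $Z$, and as a right $C$-module it is a summand of a finite power of $Z^*$. So it is projective on each side. The composite $B\to\End_D(X)\to C$ shows that $C\to B$ is injective and split.

Let $\epsilon\in B$ be the projection onto $cCc$ along $(1-c)Cc\oplus X$. It commutes with $cCc\subseteq B$, and $\epsilon B\epsilon=\epsilon\, cCc$. Since $Z_D$ is projective, we can write $1=\sum f_ig_i$ with $f_i\in B\epsilon$ and $g_i\in\epsilon B$. Given $h\in B$, write $g_jhf_i=\epsilon r_{ji}$ with $r_{ji}\in cCc$. Then, in $B\otimes_CB$,
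\[
\sum_ihf_i\otimes g_i=\sum_{i,j}f_jr_{ji}\otimes g_i=\sum_{i,j}f_j\otimes r_{ji}g_i=\sum_jf_j\otimes g_jh.
\]
Hence $\sum f_i\otimes g_i$ is a separability element.
\end{proof}

The next lemma allows us to enlarge the field while constructing $X$.

\begin{lemma}\label{descent}
Let $K/\field$ be a finite separable field extension, and write $C_K=K\otimes_\field C$ and $D_K=K\otimes_\field D$. A split admissible $C_K$-$D_K$-bimodule $X$ is split and admissible as a $C$-$D$-bimodule.
\end{lemma}

\begin{proof}
Restriction of scalars preserves projectivity, and the trace form of $K$ gives $\Hom_D(X,D)\cong\Hom_{D_K}(X,D_K)$. So $X$ is admissible. Let $\sum\lambda_r\otimes\mu_r$ be the separability idempotent of $K$. Then $f\mapsto\sum\lambda_rf\mu_r$ is a unital $C$-bimodule map $\End_D(X)\to\End_{D_K}(X)$. Compose it with the given map to $C_K$, and then with the map $C_K\to C$ induced by a linear functional $K\to\field$ sending $1$ to $1$.
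\end{proof}

We now consider triangular algebras over a field $K$,
\[
C=\begin{pmatrix}R&M\\0&A\end{pmatrix},\qquad D=\begin{pmatrix}R&N\\0&A'\end{pmatrix},
\]
where $R$ is a product of copies of $K$ and $M_A$ is projective. Let $W$ be an $R$-bimodule, let $Y$ be an admissible $A$-$A'$-bimodule, and let
\[
\theta\colon M\otimes_AY\to W\otimes_RN
\]
be an isomorphism of $R$-$A'$-bimodules. These data define a $C$-$D$-bimodule
\[
X=\begin{pmatrix}W&W\otimes_RN\\0&Y\end{pmatrix},
\]
on which $M$ acts through $\theta$. They also define a map
\[
\theta^\sharp\colon W^*\otimes_RM\to\Hom_{A'}(Y,N),\qquad
\varphi\otimes m\mapsto(\varphi\otimes N)\,\theta(m\otimes-).
\]
Since $M_A$ is projective, we may identify $\Hom_{A'}(Y,M\otimes_AY)$ with $M\otimes_A\End_{A'}(Y)$. Equation \eqref{square} below is the algebraic form of the commuting square condition.

\begin{lemma}\label{triangular}
\begin{enumerate}
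\item If $\theta^\sharp$ is bijective, then $X$ is admissible.
\item Let $E_1\colon\End(W_R)\to R$ and $E_2\colon\End_{A'}(Y)\to A$ be bimodule maps over $R$ and $A$, respectively. Suppose that
\begin{equation}\label{square}
(M\otimes E_2)\bigl(\theta^{-1}(\omega\otimes N)\,\theta(m\otimes-)\bigr)=E_1(\omega)\,m
\end{equation}
for all $\omega\in\End(W_R)$ and $m\in M$. Then $E_1$ and $E_2$ extend to a $C$-bimodule map $E\colon\End_D(X)\to C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $u$ be the identity of $R$. We have $X\cong(W\otimes_RuD)\oplus Y$ as a right $D$-module. Through $\theta$, we have $X\cong W\oplus(C(1-u)\otimes_AY)$ as a left $C$-module. Both are projective, because $(1-u)D=A'$ and $Cu=R$. Finally,
\[
X^*=W^*\oplus\Hom_{A'}(Y,N)\oplus Y^*.
\]
Through $\theta^\sharp$, this is the projective right $C$-module $(W^*\otimes_RuC)\oplus Y^*$.

(2) The isomorphism $\theta$ identifies $\End_D(X)$ with
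\[
\begin{pmatrix}\End(W_R)&M\otimes_A\End_{A'}(Y)\\0&\End_{A'}(Y)\end{pmatrix},
\]
and $m\in M$ with $m\otimes1$. Define $E$ to be $M\otimes E_2$ on the upper right corner. Then $E$ is a bimodule map over $R\times A$, and $E(mf)=mE_2(f)$ for $f\in\End_{A'}(Y)$. The only remaining requirement is $E(\omega m)=E_1(\omega)m$, which is \eqref{square}.
\end{proof}

\section{The counterexample}\label{sec:ex}

We return to $C=\Lambda(3,3,3)$ and $D=cCc=\Lambda(2,3,3)$, and provide the two ingredients of Proposition \ref{assemble}.

\begin{lemma}\label{double}
The bimodule $Cc$ is admissible.
\end{lemma}

\begin{proof}
We omit the index $0$. Clearly $Cc$ is projective over $C$. It is projective over $D$ because $Cc=D\oplus yCc$ and $yCc=\eta zD\cong zD$.

For a vertex $v\neq z$, consider the map $vC\to\Hom_D(Cc,vCc)$ given by left multiplication. Its component on $vCc$ is bijective. Its component on $vCy$ is the map $vCy\to vCz$, $p\mapsto p\eta$. This is also bijective, since $\eta$ is the only arrow into $z$ and occurs in no relation. Now $(1-z)Cc\cong D$ as a right $D$-module. Therefore $(Cc)^*\cong(1-z)C$ as a right $C$-module.
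\end{proof}

\begin{proposition}\label{splitting}
There exists a split admissible $C$-$D$-bimodule.
\end{proposition}

\begin{proof}
By Lemma \ref{descent}, we may work over a finite separable extension $K$ of $\field$. Choose $K$ with at least five elements and containing a root $\zeta$ of $\zeta^2-\zeta+1$. In characteristic $3$ this root is $-1$, and otherwise the polynomial is separable. Choose $\xi\in K$ with $\xi(1+\xi)(1+\xi+\xi^2)\neq0$, and put
\[
d_0=-1-\xi,\qquad d_1=1,\qquad d_2=\xi.
\]
Thus $\zeta+\zeta^{-1}=1$, and the $d_i$ are nonzero with sum zero. For $i\ne j$ in $\mathbb Z/3$, define weights
\[
p'_{ij}=d_j/d_i,\qquad p''_{ij}=-d_0/d_{i-j}.
\]
They satisfy
\begin{equation}\label{weights}
p'_{i0}+p''_{i0}=0\quad(i\neq 0),\qquad
\sum_{j\neq i}(p'_{ij}+p''_{ij})=\kappa\quad(\text{all } i),
\end{equation}
where $\kappa=-1-d_0/d_1-d_0/d_2=(1+\xi+\xi^2)/\xi\neq0$.

Both $C$ and $D$ are triangular, with $R$ spanned by the $u_i$. The blocks of $A$ and of $A'$ are the three sinks and the three cycles. Put $W=\bigoplus_{i\ne j}W_{ij}$, where $W_{ij}=u_iWu_j$ has basis $w'_{ij},w''_{ij}$. Let $U$ be a second copy of $W$, regarded as a bimodule over the sinks, with basis $v'_{lm},v''_{lm}\in s_lUs_m$. We will take
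\[
Y=U\oplus\bigoplus_{i\neq j}Y_{ij},
\]
where $Y_{ij}$ is a bimodule over the $i$th cycle of $C$ and the $j$th cycle of $D$.

For an endomorphism $\omega$ of $W$ or of $W_{ij}$, put $\tr_{ij}(\omega)=p'_{ij}\omega'+p''_{ij}\omega''$, where $\omega'$ and $\omega''$ are its diagonal entries at $w'_{ij}$ and $w''_{ij}$. We use the same notation on $U$. Define
\[
E_1(\omega)=\sum_{i\ne j}\tr_{ij}(\omega)\,u_i,\qquad
E_2(f)=\sum_{l\ne m}\tr_{lm}(f_U)\,s_l+\sum_{i\ne j}E_{ij}(f_{ij}).
\]
Here $f_U$ and $f_{ij}$ are the diagonal blocks of $f$, and the $\Gamma_3$-bimodule maps $E_{ij}\colon\End(Y_{ij})\to\Gamma_3$ are specified below.

We have $M=\bigoplus\gamma A$, where $\gamma$ runs over the arrows leaving the sources. Write $\theta_\gamma$ and $\pi_\gamma$ for the corresponding components of $\theta$ and $\theta^{-1}$. If $\gamma$ goes from $u_i$ to a vertex $e$, then \eqref{square} amounts to
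\begin{equation}\label{local}
E_2\bigl(\pi_{\gamma'}(\omega\otimes N)\theta_\gamma\bigr)=\delta_{\gamma\gamma'}\sum_{j\neq i}\tr_{ij}(\omega)\,e
\qquad\text{for all }\gamma'.
\end{equation}
Both sides vanish when $\gamma$ and $\gamma'$ end in different blocks of $A$. So only the pairs $(\alpha_{il},\alpha_{i'l})$ and $(\beta_i,\beta_i)$ need to be checked. The maps $\theta$ and $\theta^\sharp$ decompose along the summands $U$ and $Y_{ij}$, which we treat in turn.

\medskip
\emph{Step 1: the hexagon.} For $i,m\notin\{j,l\}$, put
\[
T^{im}_{jl}=\delta_{jl}+\zeta\,\delta_{im}\frac{d_j}{d_i},\qquad
\overline T^{im}_{lj}=\delta_{jl}+\zeta^{-1}\delta_{im}\frac{d_l}{d_i}.
\]
Define
\[
\theta(\alpha_{il}\otimes v'_{lm})=\sum_{j\notin\{i,m\}}T^{im}_{jl}\,w'_{ij}\otimes\alpha_{jm},\qquad
\theta(\alpha_{il}\otimes v''_{l,l+r})=w''_{i,i+r}\otimes\alpha_{i+r,l+r},
\]
where $r=\pm1$. The second formula describes the two rotations of the hexagon. On that part, both $\theta$ and $\theta^\sharp$ send a basis bijectively to a basis.

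On the first part, $\theta$ is the direct sum over $(i,m)$ of the matrices $(T^{im}_{jl})_{j,l}$. The inverse of such a matrix is $(\overline T^{im}_{lj})_{l,j}$, because
\[
\zeta+\zeta^{-1}+\sum_{j\neq i}d_j/d_i=0.
\]
Likewise, $\theta^\sharp$ is the direct sum over $(j,l)$ of the matrices $(T^{im}_{jl})_{m,i}$. For $j\ne l$ this is the nonzero scalar $\zeta d_j/d_i$. For $j=l$, with $\{i,m,j\}=\mathbb Z/3$, its determinant is
\[
\Bigl(1+\zeta\frac{d_j}{d_i}\Bigr)\Bigl(1+\zeta\frac{d_j}{d_m}\Bigr)-1=(\zeta^2-\zeta)\frac{d_j^2}{d_id_m}\neq0.
\]

We check \eqref{local} for $\gamma=\alpha_{il}$, $\gamma'=\alpha_{i'l}$ and a matrix unit $\omega$. Both sides vanish unless $\omega$ sends $w'_{ij}$ to $w'_{i'j}$, or $w''_{ij}$ to $w''_{i'j}$, for some $j$. In the second case the left side is
\[
\delta_{ii'}\,p''_{l,l+j-i}\,s_l=\delta_{ii'}\,p''_{ij}\,s_l,
\]
as required. In the first case, the coefficient of $s_l$ on the left side is
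\[
\sum_{m\notin\{j,l\}}\frac{d_m}{d_l}\,\overline T^{i'm}_{lj}\,T^{im}_{jl}
=\delta_{jl}\,(-1+\zeta+\zeta^{-1})+\delta_{ii'}\frac{d_j}{d_i}=\delta_{ii'}\,p'_{ij}.
\]

\medskip
For each pair $i\neq j$ we still need an admissible $\Gamma_3$-$\Gamma_{n_j}$-bimodule $Y_{ij}$, where $(n_0,n_1,n_2)=(2,3,3)$, together with a map $E_{ij}$ and an isomorphism $\theta_{ij}\colon qY_{ij}\to W_{ij}\otimes_Kq\Gamma_{n_j}$. We require that $\theta_{ij}^\sharp$ be bijective and that
\begin{equation}\label{leg}
E_{ij}\bigl(\theta_{ij}^{-1}(\omega\otimes1)\theta_{ij}\bigr)=\tr_{ij}(\omega)\,q
\quad(\omega\in\End_K W_{ij}),\qquad E_{ij}(1)=p'_{ij}+p''_{ij}.
\end{equation}
Here endomorphisms of $qY_{ij}$ are extended by zero on $(1-q)Y_{ij}$. Summing the first equality over $j$ gives \eqref{local} for $\gamma=\gamma'=\beta_i$.

\medskip
\emph{Step 2: the case $j\neq0$.} Take $Y_{ij}=W_{ij}\otimes_K\Gamma_3$ and let $\theta_{ij}$ be the identity. On $\End(Y_{ij})=\End_K(W_{ij})\otimes_K\Gamma_3$, put $E_{ij}=\tr_{ij}\otimes\Gamma_3$. All the requirements are immediate.

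\medskip
\emph{Step 3: the case $j=0$.} Put $x=a\eta b\in\Gamma_3$ and $\bar x=ab\in\Gamma_2$. Then
\[
q\Gamma_3q=K[x]/(x^2),\qquad Q:=q\Gamma_2q=K[\bar x]/(\bar x^2).
\]
On these two algebras, let $\tau$ denote the coefficient of $x$ and of $\bar x$, respectively. The pairing $(g,v)\mapsto\tau(gv)$ between $q\Gamma_3$ and $\Gamma_3q$ is nondegenerate, with dual bases $(q,a,a\eta,x)$ and $(x,\eta b,b,q)$. Take
\[
Y_{i0}=\Gamma_3q\otimes_Kq\Gamma_2.
\]
The pairing shows that $Y_{i0}^*$ is a sum of copies of $q\Gamma_3$ as a right module, so $Y_{i0}$ is admissible. It also gives identifications
\[
\Hom_{\Gamma_2}(Y_{i0},q\Gamma_2)=q\Gamma_3\otimes_KQ,\qquad
\End_{\Gamma_2}(Y_{i0})=\Gamma_3q\otimes_Kq\Gamma_3\otimes_KQ,
\]
where $g\otimes r$ acts by $v\otimes h\mapsto\tau(gv)\,rh$. Define the $\Gamma_3$-bimodule map
\[
E_{i0}(v\otimes g\otimes r)=-p'_{i0}\,\tau(r)\,vg.
\]
The identity lies in $\Gamma_3q\otimes q\Gamma_3\otimes q$, and $\tau(q)=0$. So $E_{i0}(1)=0$, which equals $p'_{i0}+p''_{i0}$ by \eqref{weights}.

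The commutative algebra $O=q\Gamma_3q\otimes_KQ=K[x,\bar x]/(x^2,\bar x^2)$ lies both in $qY_{i0}$ and in $\Hom_{\Gamma_2}(Y_{i0},q\Gamma_2)$. For $f,\varphi\in O$, the value of $\varphi$ at $f$ is $(\tau\otimes1)(\varphi f)$. Put
\[
f'=1,\qquad f''=x+\bar x,\qquad \varphi'=x-\bar x,\qquad \varphi''=1.
\]
Their products in $O$ are
\begin{equation}\label{products}
f'\varphi'=x-\bar x,\qquad f'\varphi''=1,\qquad f''\varphi'=0,\qquad f''\varphi''=x+\bar x.
\end{equation}
The module $qY_{i0}$ is the direct sum of two copies of $q\Gamma_2$, generated by $f'$ and $f''$. Applying $\tau\otimes1$ to \eqref{products} shows that $\varphi'$ and $\varphi''$ are the coordinate maps of this decomposition. Define
\[
\theta_{i0}(f'h)=w'_{i0}\otimes h,\qquad \theta_{i0}(f''h)=w''_{i0}\otimes h\qquad(h\in q\Gamma_2).
\]
Then $\theta_{i0}^\sharp$ is the map
\[
(q\Gamma_3)^2\to q\Gamma_3\otimes_KQ,\qquad
(g',g'')\mapsto\varphi'g'+\varphi''g''=(xg'+g'')\otimes q-g'\otimes\bar x,
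\]
which is bijective.

Under $\theta_{i0}$, the four matrix units of $\End_K(W_{i0})$ become the maps $f\varphi(-)$, with $f\in\{f',f''\}$ and $\varphi\in\{\varphi',\varphi''\}$. The value of $E_{i0}$ on such a map is $-p'_{i0}(1\otimes\tau)(f\varphi)$. In the order of \eqref{products}, these values are
\[
p'_{i0}\,q,\qquad0,\qquad0,\qquad-p'_{i0}\,q=p''_{i0}\,q.
\]
This proves \eqref{leg}.

\medskip
Lemma \ref{triangular} now gives an admissible bimodule $X$ and a $C$-bimodule map $E\colon\End_D(X)\to C$. By \eqref{weights} and \eqref{leg}, the element $E(1)$ equals $\kappa$ on each source, each sink and each cycle. Hence $\kappa^{-1}E$ sends $1$ to $1$, and $X$ is split.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $X$ as in Proposition \ref{splitting}, and put $B=\End_D(Cc\oplus X)$. By Lemma \ref{double} and Proposition \ref{assemble}, the extension $C\subseteq B$ is biseparable and $B$ is Morita equivalent to $D$. In particular, $B$ is connected. Both algebras have global dimension two by Lemma \ref{invariant}. Statements (1)--(3) follow from Proposition \ref{obstruction}.
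\end{proof}

If we only ask for a biseparable bimodule, the global dimension can be lowered to one. This is best possible: semisimple algebras are symmetric, so finite dimensional bimodules between them are Frobenius \cite[Lemma 5.4]{K}. Let $H_m$ be the path algebra over $\field$ of the quiver with $m$ arrows from a vertex $e_1$ to a vertex $e_2$.

\begin{proposition}
For $m>4$ there is a biseparable $H_m$-$H_4$-bimodule, but there is no nonzero Frobenius one.
\end{proposition}

\begin{proof}
Let $U=\field^m$, with matrix units $e_{ij}\in\End(U)$. Let $N_0$ be the identity, $N_1$ the nilpotent Jordan block, and $N_2$ its transpose. Only scalars commute with both $N_1$ and $N_2$. By trace duality, every matrix of trace zero has the form $[Z_1,N_1]+[Z_2,N_2]$. Setting $Z_0=-N_1Z_1-N_2Z_2$, we obtain matrices $Z^{ij}_l$ with
\[
\sum_{l=0}^2Z^{ij}_lN_l=\delta_{ij}e_{11}-e_{ij},\qquad\sum_{l=0}^2N_lZ_l^{ij}=0\qquad(1\le i,j\le m).
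\]
Put $W=U^m\oplus\field$, and let $\iota_j,\pi_j$ be the inclusion and projection of the $j$th copy of $U$. Define $\phi_{lj}\colon U\to W$ and $\chi_{il}\colon W\to U$ as follows. For $l\le2$, put $\phi_{lj}=\iota_jN_l$ and $\chi_{il}=\sum_jZ_l^{ij}\pi_j$. Let $\phi_{3j}$ be the $j$th coordinate map $U\to\field\subseteq W$. Let $\chi_{i3}$ vanish on $U^m$ and send $1\in\field$ to the $i$th basis vector. Then
\begin{equation}\label{kron}
\sum_{l=0}^3\chi_{il}\phi_{lj}=\delta_{ij}e_{11},\qquad\sum_{l=0}^3\phi_{lj}\chi_{il}=\delta_{ij}\epsilon,
\end{equation}
where $\epsilon$ is the projection of $W$ onto $\field$.

Denote the arrows of $H_m$ by $\alpha_1,\dots,\alpha_m$ and those of $H_4$ by $\beta_0,\dots,\beta_3$. Let $\alpha_j$ act on $X=(W\otimes e_1H_4)\oplus(U\otimes e_2H_4)$ as $\sum_l\phi_{lj}\otimes\beta_l$. Since $\phi_{0j}=\iota_j$, the arrows $\alpha_j$ embed $e_2X$ with independent images. So $X$ is projective on both sides. Define $E\colon\End_{H_4}(X)\to H_m$ by
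\[
E\begin{pmatrix}\omega&\sum_lf_l\otimes\beta_l\\0&g\end{pmatrix}
=\tr(\epsilon\omega)\,e_1+\tr(e_{11}g)\,e_2+\sum_{i,l}\tr(\chi_{il}f_l)\,\alpha_i.
\]
By \eqref{kron}, this is a unital $H_m$-bimodule map. Write the identity of $\End_{H_4}(X)=X\otimes_{H_4}X^*$ as $\sum x_r\otimes\varphi_r$. Then $\sum x_r\otimes E(-\otimes\varphi_r)$ splits the evaluation $X\otimes_{H_4}{}^*X\to H_m$. The other evaluation splits for the bimodule $H_m$, because $H_4\subseteq H_m$ is a split projective extension. Thus $X\oplus H_m$ is biseparable.

A nonzero Frobenius bimodule would give a nonzero exact functor $F$ from finite length $H_4$-modules to finite length $H_m$-modules, preserving both projectives and injectives. Let $\lambda(V)$ and $\mu(V)$ be the multiplicities in $F(V)$ of the simple projective and of the simple injective module. Let $P$ and $J$ be the nonsimple indecomposable projective and injective $H_4$-modules. Comparing composition factors gives
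\[
m\,\mu(P)\le\lambda(P)\le4\,\lambda(J),\qquad m\,\lambda(J)\le\mu(J)\le4\,\mu(P).
\]
As $m>4$, we get $\mu(P)=\lambda(J)=0$. Both simple modules occur in $P$ and in $J$, so $F=0$, a contradiction.
\end{proof}

The bimodule $X$ in this proof is not claimed to be admissible, so it does not provide a biseparable ring extension. We have not decided whether the global dimension in Theorem \ref{main} can be lowered.

\begin{problem}
Let $C\subseteq B$ be a biseparable extension of connected finite dimensional hereditary algebras. Is there a biseparable Frobenius bimodule between $C$ and $B$?
\end{problem}

\end{document}
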